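\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\GG}{\mathcal G}
\newcommand{\Res}{\mathrm{Res}}

\title{Exhausting the low-degree cohomology of a unitary Shimura variety by averaging positive forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $S$ be a compact Shimura variety attached to a hermitian form of signature $(p,q)$. A theorem of Bergeron states that in degrees less than $p+q-1$, or less than $3p-2$ if $p=q$, the cohomology of $S$ splits into pieces each of which is detected by restriction to smaller Shimura varieties. We give a short direct proof, with no cycle classes, Chern classes or Schubert calculus. It also yields Bergeron's injectivity criteria for $U(p,q)$. When $p=q$ is even, the theorem needs a condition on the determinant of the form, and we show that it fails without this condition.
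\end{abstract}

\subsection*{Introduction}

\subsubsection*{Shimura varieties}

Throughout, $G$ is a connected reductive anisotropic $\Q$-group such that $G(\R)$ is an almost direct product of a compact group and of $G^{\rm nc}=U(p,q)$, with $1\le p\le q$. Put $\GG=PU(p,q)$, let $K$ be the image in $\GG$ of $U(p)\times U(q)$, and let $X=\GG/K$. By real approximation, $G(\Q)$ has dense image in $\GG$. A torsion-free congruence subgroup $\Gamma\subset G(\Q)$ defines a compact K\"ahler manifold $S(\Gamma)=\Gamma\backslash X$ of dimension $pq$. We write
$$H^*(Sh^0G)=\varinjlim_\Gamma H^*(S(\Gamma),\C)$$
and identify classes with harmonic forms.

\subsubsection*{Restriction to a Shimura subvariety}

A Shimura subvariety $Sh^0H\subset Sh^0G$ is given by a connected reductive $\Q$-subgroup $H$ whose symmetric space $X_H$ is a totally geodesic complex submanifold of $X$. The \emph{stable restriction} is the map
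$$\Res_H^G:H^*(Sh^0G)\longrightarrow\prod_{g\in G(\Q)}H^*(Sh^0H),\qquad s\longmapsto\big([g^*s|_{X_H}]\big)_g .$$
Its kernel is an ideal, stable under $G(\Q)$.

\paragraph*{Arthur's question and earlier results}
Arthur \cite{Ar} asked whether the primitive cohomology of a Shimura variety can be accounted for by smaller Shimura varieties. Oda \cite{O} and Clozel--Venkataramana \cite{CV} studied the stable restriction of holomorphic classes, where the density of $G(\Q)$ reduces the problem to linear algebra. Other classes are harder, because a restricted harmonic form can be exact without being zero. Venkataramana \cite{V} overcame this by showing that the kernel of $\Res_H^G$ is annihilated by the class of the compact dual of $X_H$.

Bergeron \cite{B1} made that criterion explicit. He computed the dual classes in the Schubert basis, determined the action of Schubert classes on each Vogan--Zuckerman component through Littlewood--Richardson coefficients, and deduced Theorem~\ref{main} below. His memoir \cite{B2} develops a second method, based on theorems of Burger--Sarnak and on isolation in the automorphic dual. For non-compact quotients, which we do not consider, see \cite{BC,Ni}.

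\subsubsection*{Statement of the main results}

Let $E/F$ be a CM extension. Let $(W,h)$ be an anisotropic hermitian space over $E$, of signature $(p,q)$ at one real place of $F$ and positive definite at the others. We say that $G$ is \emph{attached to $W$} if it is obtained from $U(W)$ by restriction of scalars. We call $W$ \emph{exceptional} if $p=q$ is even and $\det W$ is not a norm from $E$. The strongly primitive components $H^{\lambda,\mu}$ of the cohomology are recalled in \S1.1.

\begin{thm}\label{main}
Let $G$ be attached to $W$. Assume that $k<p+q-1$, or that $p=q$, $W$ is not exceptional and $k<3p-2$. Then $H^k(Sh^0G)$ is a finite direct sum of $G(\Q)$-stable subspaces, among which are all the strongly primitive components of degree $k$. For each of these subspaces there is a Shimura subvariety $Sh^0H$ of dimension less than $pq$ such that $\Res_H^G$ is injective on it.
\end{thm}

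This is \cite[Th\'eor\`eme 4]{B1}, together with its precise form, Th\'eor\`eme 4$'$, which identifies the ``natural injection'' as stable restriction. (Numbers refer to the arXiv text.) Here stable restriction is injective even on the summands that are not strongly primitive.

Exceptional spaces are not excluded in \cite{B1}. The proof there uses a rational subgroup of type $Sp_{2p}(\R)$, written $GSp_p$, and for these spaces no such subgroup exists. The gap cannot be filled:

\begin{prop}\label{neg}
Let $G$ be attached to an exceptional space. Then $H^{2p-1}(Sh^0G)$ has a non-zero holomorphic strongly primitive component whose stable restriction to every smaller Shimura subvariety is zero.
\end{prop}

Thus Theorem~\ref{main} covers every group for which Th\'eor\`eme 4$'$ is true.

The tangent space of $X$ at the origin is $M=M_{p\times q}(\C)$, on which $K$ acts by $Z\mapsto aZb^{-1}$. Let $T_H\subset M$ be a tangent space of $X_H$, moved to the origin; it is well defined up to $K$. For a set $D$ of boxes of the rectangle $p\times q$, let $M_D$ be the space of matrices supported on $D$. The next result holds for any $G$ and $H$.

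\begin{thm}\label{crit}
If $\kappa T_H+M_{\mu/\lambda}=M$ for some $\kappa\in K$, then $\Res_H^G$ is injective on $H^{\lambda,\mu}$.
\end{thm}

Both theorems come from one observation. If a strongly primitive form $s$ lies in the kernel, so does $s\wedge\bar s$, and so does the mean of $s\wedge\bar s$. By Schur's lemma this mean is proportional to an average of \emph{positive} forms. No cancellation can occur in such an average, so it suffices to test one term on $T_H$.

The idea of projecting onto $G(\Q)$-invariants is Venkataramana's. Lemma~\ref{mean} is a dual form of his theorem, and Theorem~\ref{crit} is a geometric form of his criterion; we prove both directly. Positive invariant forms represent Schubert classes by Kostant \cite{Ko}, and transversality as a test for non-zero intersection products goes back to Kleiman \cite{Kl} and Belkale \cite{Be}; we do not use these results. The indexing by partitions is Bergeron's. Our contribution is the positivity argument of Proposition~\ref{key}. With the elementary Lemma~\ref{matrix}, it replaces both the computation of the dual classes and that of their action on cohomology.

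\subsubsection*{Plan of the article}

Sections 1.1--1.3 contain the whole proof of Theorems \ref{main} and \ref{crit}. In \S1.4 we recover the combinatorial criteria of \cite{B1} for $U(p,q)$ and a result of \cite{B2}. The second part proves Proposition~\ref{neg}.

\section{The case of unitary Shimura varieties}

Let $\Lambda$ be the exterior algebra on the coordinates $z_{ij}$ of $M$ and their conjugates $\bar z_{ij}$. A differential form on $S(\Gamma)$ is a smooth map $\alpha:\Gamma\backslash\GG\to\Lambda$ such that $\alpha(g\kappa)=\kappa^{-1}\alpha(g)$ for $\kappa\in K$. The $\GG$-invariant forms are the constants in $\Lambda^K$. As on any symmetric space, invariant forms are parallel, hence harmonic. All invariant measures have mass one.

For a set $D$ of boxes, with complement $D^c$ in $p\times q$, put
$$z_D=\bigwedge_{(i,j)\in D}z_{ij},\qquad \omega_D=\bigwedge_{(i,j)\in D}\sqrt{-1}\,z_{ij}\wedge\bar z_{ij}.$$
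We say that $D$ is \emph{free} on a complex subspace $P\subset M$ if the $z_{ij}$, $(i,j)\in D$, are linearly independent on $P$. If $\dim P=|D|$, then $\omega_D|_P$ is the volume form times a positive multiple of the squared modulus of a determinant. Therefore
\begin{equation}\label{pos}
\omega_D|_P\ge0,\quad\text{with strict inequality if $D$ is free on $P$.}
\end{equation}

We identify partitions with Young diagrams. By the skew Cauchy formula \cite{F}, the exterior algebra on the $z_{ij}$ alone is a direct sum of pairwise non-isomorphic irreducible $K$-modules, generated by the $z_\nu$ for the partitions $\nu\subset p\times q$.

\subsection{Decomposition of the cohomology}

Take real numbers $x_1\ge\dots\ge x_p$ and $y_1\le\dots\le y_q$. Let $\xi\in\mathrm{Lie}(K)_\C$ be the diagonal element that multiplies $z_{ij}$ by $x_i-y_j$ and $\bar z_{ij}$ by $y_j-x_i$. Such elements form a closed Weyl chamber, which we take as the positive one. Put
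$$\lambda=\{(i,j):x_i>y_j\},\qquad \mu=\{(i,j):x_i\ge y_j\},\qquad e=z_\lambda\wedge\bar z_{\mu^c}.$$
A pair of partitions $(\lambda,\mu)$ so obtained is called \emph{compatible}. The difference $\mu/\lambda$ is a union of rectangles, no two of which share a row or a column. Let $K_\xi$ be the centralizer of $\xi$ in $K$; it is connected. For each partition $\rho$ with $\lambda\subset\rho\subset\mu$, put
$$c_\rho=\int_{K_\xi}\kappa\,\omega_{\rho/\lambda}\,d\kappa,\qquad\text{so that } c_\lambda=1 .$$

\begin{lem}\label{hw}
The $e\wedge c_\rho$ form a basis of the space of highest weight vectors in $\Lambda$ having the weight of $e$. This weight determines $(\lambda,\mu)$.
\end{lem}

\begin{proof}
The argument is that of \cite[\S3]{VZ}. Let $\Lambda_\xi$ be the subalgebra generated by the $z_{ij},\bar z_{ij}$ with $(i,j)\in\mu/\lambda$. The eigenspace of $\xi$ in $\Lambda$ for the largest eigenvalue is $e\wedge\Lambda_\xi$. So a vector with the weight of $e$ has the form $e\wedge c$, where $c\in\Lambda_\xi$ has weight zero. In particular, if two pairs give the same weight, their monomials $e$ divide each other and the pairs coincide.

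The positive root vectors that raise the eigenvalue of $\xi$ kill $e\wedge c$. The others come from $K_\xi$, which preserves the line $\C e$. Hence $e\wedge c$ is a highest weight vector exactly when $c$ is $K_\xi$-invariant. Now $\Lambda_\xi$ is the tensor product of its holomorphic part and the conjugate of that part. By the Cauchy formula in each rectangle, the holomorphic part is multiplicity-free under $K_\xi$, with summands generated by the $z_{\rho/\lambda}$. By Schur's lemma the $c_\rho$ are a basis of the invariants.
\end{proof}

Let $V^{\lambda,\mu}_\rho\subset\Lambda$ be the irreducible $K$-module generated by $e\wedge c_\rho$. Let $H^{\lambda,\mu}_\rho\subset H^*(Sh^0G)$ be the space of harmonic forms with values in it. This space is $G(\Q)$-stable and lies in degree
\begin{equation}\label{deg}
k=pq-|\mu/\lambda|+2|\rho/\lambda| .
\end{equation}
For $\rho=\lambda$ we omit the subscript; $H^{\lambda,\mu}$ is the \emph{strongly primitive component} of type $(\lambda,\mu)$. We use two classical facts, which are also the starting point of \cite{B1}.
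\begin{itemize}
\item[(A)] A $K$-endomorphism of $\Lambda$, applied pointwise, preserves harmonic forms. Indeed, by Kuga's lemma the Laplacian is, up to sign, the Casimir operator acting on coefficients \cite[II.2]{BW}.
\item[(B)] Every harmonic form takes its values in the sum of the isotypic components of $\Lambda$ of types $V^{\lambda,\mu}$ (Matsushima's formula \cite[VII]{BW}, with \cite{Ku} and \cite[\S\S3--4]{VZ}).
\end{itemize}
With Lemma~\ref{hw} they give the finite decomposition
\begin{equation}\label{dec}
H^*(Sh^0G)=\bigoplus_{(\lambda,\mu)}\ \bigoplus_{\lambda\subset\rho\subset\mu}H^{\lambda,\mu}_\rho .
\end{equation}

\subsection{Three Shimura subvarieties of $Sh^0G$}

Here $G$ is attached to $W$. Choose an orthogonal basis of $W$ whose first $p$ vectors are positive at the indefinite place. The stabilizers $H_1$ of the last vector and $H_2$ of the first are of types $U(p,q-1)$ and $U(p-1,q)$. The space $T_{H_1}$ consists of the matrices with zero last column, and $T_{H_2}$ of those with zero first row.

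Suppose that $p=q\ge2$ and that $W$ is not exceptional. Choose $\delta\in F$ positive at the indefinite place and negative at the others, taking $\delta=-\det W$ if $p$ is odd. Then $W$ and $\mathrm{diag}(1_p,-\delta1_p)$ have the same dimension, the same signatures and the same determinant modulo norms. By Landherr's theorem \cite{L} they are isometric. In the corresponding basis, let $H_3$ be the subgroup that also preserves the bilinear form $\left(\begin{smallmatrix}0&1_p\\-1_p&0\end{smallmatrix}\right)$. Rescaling the last $p$ coordinates by $\sqrt\delta$ shows that $H_3^{\rm nc}=U(p,p)\cap Sp_{2p}(\C)\cong Sp_{2p}(\R)$, and that $T_{H_3}$ is the space of symmetric matrices.

All three subvarieties have dimension less than $pq$.

\begin{lem}\label{matrix}
Let $k$ be as in Theorem~\ref{main}. Any set $D$ of at most $k$ boxes is free on a $K$-translate of one of the $T_{H_i}$.
\end{lem}

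\begin{proof}
Suppose that $D$ contains no full row. Then arbitrary entries on $D$ can be completed to a matrix whose rows sum to zero. These matrices are the ones that kill $(1,\dots,1)$, so they form a translate of $T_{H_1}$. If $D$ contains no full column, use $T_{H_2}$ in the same way.

Otherwise $|D|\ge p+q-1$. So $p=q\ge2$, the group $H_3$ is available, and $D$ consists of a row, a column and further boxes $b_1,\dots,b_r$ with $r\le p-2$. Permutations of rows and of columns are induced by $K$. Put the full column first and the full row last. Number the other columns $2,3,\dots$ in their order of appearance in $b_1,\dots,b_r$. Number the other rows $p-1,p-2,\dots$ in their order of appearance in $b_r,\dots,b_1$. Then
$$\text{column}(b_t)\le t+1\le p-1-(r-t)\le\text{row}(b_t).$$
Thus $D$ is now lower triangular, and so it is free on the symmetric matrices.
\end{proof}

\subsection{Stable restriction to a Shimura subvariety}

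Now $G$ and $H$ are arbitrary. The \emph{mean} of a form $\alpha$ on $S(\Gamma)$ is
$$\langle\alpha\rangle=\int_{\Gamma\backslash\GG}\alpha(g)\,dg\in\Lambda^K .$$
It is the orthogonal projection of $\alpha$ on the invariant forms. The mean and the $L^2$ norm are unchanged when we shrink $\Gamma$ or translate by $G(\Q)$.

\begin{lem}\label{mean}
If $\alpha$ is closed and $\Res_H^G[\alpha]=0$, then $\langle\alpha\rangle$ vanishes on $T_H$.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the finite-dimensional affine space of harmonic forms on $S(\Gamma)$ that lie in the kernel of $\Res_H^G$ and have mean $\langle\alpha\rangle$. It contains the harmonic part of $\alpha$, because invariant forms are harmonic. Let $\beta$ be its unique element of least norm.

Fix $g\in G(\Q)$. The forms $\gamma^*g^*\beta$, $\gamma\in\Gamma$, are finite in number and all have norm $\|\beta\|$. Their barycentre lies in $\mathcal A$ and has norm at most $\|\beta\|$, so it equals $\beta$. By strict convexity of the norm, they all equal $\beta$. Thus $\beta$ is fixed by $G(\Q)$, hence by $\GG$, and $\beta=\langle\alpha\rangle$.

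The restriction of $\beta$ to $X_H$ is invariant, hence harmonic. It is exact on a compact quotient of $X_H$, so it is zero.
\end{proof}

\begin{prop}\label{key}
If $D=(\mu/\rho)^c$ is free on a $K$-translate of $T_H$, then $\Res_H^G$ is injective on $H^{\lambda,\mu}_\rho$.
\end{prop}

\begin{proof}
Let $\varphi:V^{\lambda,\mu}\to V^{\lambda,\mu}_\rho$ be the $K$-isomorphism sending $e$ to $e\wedge c_\rho$. By (A), a non-zero $s\in H^{\lambda,\mu}_\rho$ equals $\varphi\circ t$ for a non-zero harmonic form $t$ with values in $V^{\lambda,\mu}$.

By Schur's lemma, an invariant sesquilinear form on $V^{\lambda,\mu}$ is a multiple of the scalar product. So there is $\Theta\in\Lambda^K$ such that
$$\int_K\kappa\big(\varphi(v)\wedge\bar v\big)\,d\kappa=|v|^2\,\Theta\qquad(v\in V^{\lambda,\mu}).$$
Take $v=t(g)$ and integrate over $g$. Since a mean is $K$-invariant, this gives
$$\langle s\wedge\bar t\,\rangle=\|t\|^2\,\Theta .$$
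Next take $v=e$. The form $e\wedge\bar e$ is $K_\xi$-invariant and is a non-zero multiple of $\omega_{(\mu/\lambda)^c}$. The integral defining $c_\rho$ is therefore absorbed in the integral over $K$, and
$$\Theta=C\int_K\kappa\,\omega_D\,d\kappa,\qquad C\ne0 .$$

We may assume that $D$ is free on $T_H$, hence on some subspace $P\subset T_H$ of dimension $|D|$. By (\ref{pos}), the last integrand is non-negative on $P$ for all $\kappa$, and positive for $\kappa=1$. So $\langle s\wedge\bar t\,\rangle$ does not vanish on $T_H$. By Lemma~\ref{mean}, the class of $s\wedge\bar t$ is not in the kernel of $\Res_H^G$. That kernel is an ideal, so it does not contain $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Use the decomposition (\ref{dec}). For a summand of degree $k$, formula (\ref{deg}) shows that $D=(\mu/\rho)^c$ has $k-|\rho/\lambda|\le k$ boxes. Apply Lemma~\ref{matrix} and Proposition~\ref{key}.
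\end{proof}

\begin{proof}[Proof of Theorem~\ref{crit}]
The hypothesis says that $(\mu/\lambda)^c$ is free on $\kappa T_H$. Apply Proposition~\ref{key} with $\rho=\lambda$.
\end{proof}

\subsection{Examples and applications}

\subsubsection*{The criteria in terms of Young diagrams}

Let $[\nu]$ be the irreducible representation of the symmetric group $S_{|\nu|}$ attached to $\nu$. The Littlewood--Richardson number $c^\nu_{\alpha_1\dots\alpha_m}$ is the multiplicity of $[\nu]$ in the representation induced from $[\alpha_1]\boxtimes\dots\boxtimes[\alpha_m]$. Say that $\nu$ \emph{fits} in $\mu/\lambda$ if this number is non-zero for some choice of a partition $\alpha_i$ in each rectangle of $\mu/\lambda$. By Zelevinsky's theorem that these numbers count pictures \cite{Z}, this is the relation ``s'inscrit dans'' of \cite{B1}. Let $\hat\nu$ be the partition obtained from $\nu^c$ by a half-turn.

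\begin{cor}[{\cite[Th\'eor\`emes 25 and 29]{B1}}]
The map $\Res_H^G$ is injective on $H^{\lambda,\mu}$ in each of the following cases.
\begin{enumerate}
\item $H^{\rm nc}=\prod_{i=1}^mU(p_i,q_i)$, embedded by blocks, and $\hat\nu$ fits in $\mu/\lambda$ for some $\nu\subset p\times q$ with $c^\nu_{p_1\times q_1\,\dots\,p_m\times q_m}\ne0$.
\item $p=q$, $H^{\rm nc}=Sp_{2p}(\R)$, and $(p-1,\dots,1)$ fits in $\mu/\lambda$.
\end{enumerate}
\end{cor}

\begin{proof}
Write $\bigwedge M=\bigoplus V(\nu)$, where $V(\nu)$ is generated by the line $\bigwedge^{|\nu|}M_\nu$. Say that $\nu$ \emph{occurs} in a subspace $P$ if $\bigwedge^{|\nu|}P$ has non-zero projection on $V(\nu)$. By multiplicity one, $V(\nu)$ then lies in the span of the $K$-translates of $\bigwedge^{|\nu|}P$. As $M=M_\nu\oplus M_{\nu^c}$, we have $V(\nu)\wedge V(\hat\nu)\ne0$. So if $\nu$ occurs in $T_H$ and $\hat\nu$ occurs in $M_{\mu/\lambda}$, then $\kappa T_H+M_{\mu/\lambda}=M$ for some $\kappa$, and Theorem~\ref{crit} applies.

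The partition $(p,\dots,1)$ occurs in the symmetric matrices, because the lower triangle is free on them. It remains to show that $\nu$ occurs in a sum of blocks $\bigoplus A_i\otimes B_i\subset A\otimes B=M$ whenever $c^\nu_{\alpha_1\dots\alpha_m}\ne0$, with $\alpha_i$ contained in the $i$-th rectangle.

Let $n=|\nu|$. View $w\in\bigwedge^nM$ in $A^{\otimes n}\otimes B^{\otimes n}$, and let $I(w)\subset A^{\otimes n}$ be the $S_n$-module of its contractions with $(B^*)^{\otimes n}$. By Schur--Weyl duality, $w$ has a non-zero component in $V(\nu)$ exactly when $I(w)$ contains $[\nu]$. Take $w=w_1\wedge\dots\wedge w_m$, where $w_i\ne0$ lies in the summand $V(\alpha_i)$ of $\bigwedge(A_i\otimes B_i)$. Contracting with $\bigotimes_i(B_i^*)^{\otimes|\alpha_i|}$ shows that $I(w)$ contains a copy of $\boxtimes_i[\alpha_i]$ inside $\bigotimes_iA_i^{\otimes|\alpha_i|}$. The translates of the latter space by $S_n/\prod S_{|\alpha_i|}$ are in direct sum. So $I(w)$ contains the induced representation, and hence $[\nu]$.
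\end{proof}

\subsubsection*{Degrees less than $p+q-1$}

In this range, Lemma~\ref{mean} gives more, and fact (B) is not even needed.

\begin{prop}[{\cite[Th\'eor\`eme 1.3, point 1]{B2}}]
If $G$ is attached to $W$ and $k<p+q-1$, then $\Res_{H_1}^G\times\Res_{H_2}^G$ is injective on all of $H^k(Sh^0G)$.
\end{prop}

\begin{proof}
Let $s\ne0$ have degree $k$, and let $\omega$ be the invariant K\"ahler form. Hard Lefschetz and Poincar\'e duality give a harmonic $k$-form $t$ with $\int s\wedge t\wedge\omega^{pq-k}\ne0$. Hence $\langle s\wedge t\rangle\ne0$. By Lemma~\ref{hw} with $\xi=0$, this mean is $\sum_{|\rho|=k}a_\rho c_\rho$. Choose $\nu$ with $a_\nu\ne0$. The form $c_\nu$ is positive on $M_\nu$. For $\rho\ne\nu$, the translates of $z_\rho$ are orthogonal to $z_\nu$, so $c_\rho$ vanishes on $M_\nu$. Thus $\langle s\wedge t\rangle$ is non-zero on $M_\nu$.

Since $|\nu|<p+q-1$, the diagram $\nu$ misses the last column or the last row. So $M_\nu$ lies in a translate of $T_{H_1}$ or $T_{H_2}$. By Lemma~\ref{mean}, the corresponding kernel contains neither $s\wedge t$ nor $s$.
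\end{proof}

\section{The case of exceptional hermitian spaces}

Exceptional spaces exist. Take $F=\Q(\sqrt2)$, $E=F(\sqrt{-1})$ and $h=\mathrm{diag}(1,1,-\sqrt2,-7\sqrt2)$. The determinant $14$ has valuation one at the primes of $F$ above $7$, and these are inert in $E$.

\begin{proof}[Proof of Proposition~\ref{neg}]
Let $\eta=(p,1,\dots,1)$ be the union of the first row and the first column. We consider $H^{\eta,p\times p}$, which has bidegree $(2p-1,0)$.

\emph{The component is not zero.} This is a case of Anderson's theorem \cite{An}, which \cite[Proposition 33]{B1} also invokes for these groups. We recall the construction, in which $\det W$ plays no part. Take the adelic Weil representation of $SU(W)$ attached to a totally definite hermitian plane. At the indefinite place, its Fock model consists of the polynomials in two $p\times2$ matrices $(a_{ij})$ and $(b_{ij})$. For the appropriate sign of the plane, $a_{11}^{p-1}b_{12}^{p-1}$ generates an irreducible holomorphic module with lowest $K$-type
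$$(\det\otimes\,\mathrm{Sym}^{p-1})\boxtimes(\det\otimes\,\mathrm{Sym}^{p-1})^*=V(\eta),$$
by \cite{KV}. Let $f$ be the tensor product of this vector with the constant polynomials at the definite places, which are $SU(2p)$-invariant. In a Schr\"odinger model, $f$ is a Schwartz function on some $\R^n$, and $f(v)\ne0$ for some $v\in\Q^n$. For large $N$, the theta sum $\sum_{w\in v+N\mathbb Z^n}f(w)$ is non-zero. So the module embeds in $C^\infty(\Gamma\backslash SU(p,p))$ for a small congruence subgroup $\Gamma$; such subgroups of $U(W)$ lie in $SU(W)$. Its lowest $K$-type gives a non-zero holomorphic form in $H^{\eta,p\times p}$.

\emph{Only a symplectic subvariety could detect it.} Suppose that $X_H\ne X$ and that $\Res_H^G$ is non-zero on this component. Then some translate of $z_\eta$ is non-zero on $T_H$. So there are vectors $u,v$ such that $Z\mapsto(Zv,{}^tuZ)$ has rank $2p-1$ on $T_H$. Let $H^+\subset U(p,p)$ be generated by the non-compact simple factors of $H(\R)^0$. Satake's classification of holomorphic embeddings \cite{S} leaves four possibilities.
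\begin{enumerate}
\item $\C^{2p}$ is reducible under $H^+$, and $T_H\subset M_{a\times b}\oplus M_{a'\times b'}$ for a splitting into non-zero subspaces of signatures $(a,b)$ and $(a',b')$. Since ${}^tu(Zv)=({}^tuZ)v$ in each block, the rank is at most $(a+b-1)+(a'+b'-1)=2p-2$.
\item $\C^{2p}$ is the $r$-th exterior power representation of $SU(1,n)$ with $2\le r\le n-1$, or a spin or half-spin representation of $\mathrm{Spin}(2,n)$ with $n\ge5$. Then $2p$ equals $\binom{n+1}r$ or $2^{\lfloor(n+1)/2\rfloor}$, and $\dim T_H=n\le2p-2$.
\item $H^+=SO^*(2p)$ and $T_H$ consists of skew-symmetric matrices. Then ${}^tvZv={}^tuZu=0$, and the rank is at most $2p-2$.
\item $H^+=Sp_{2p}(\R)$ in its standard representation.
\end{enumerate}
So the last case holds.

\emph{There is no symplectic subvariety.} Let $H'$ be the derived group of $H$. Its compact factors commute with the irreducible group $H^+$, so the image of $H'(\R)^0$ in $U(p,p)$ is $H^+$. By real approximation, $\Delta=H'(\Q)\cap H'(\R)^0$ has dense image in $H^+$. Taking $\Delta$-invariants commutes with extension of scalars from $E$ to $\C$. Hence $\Delta$ has scalar commutant on $W$ and preserves a non-degenerate alternating $E$-bilinear form $\psi$.

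Write $\psi(x,y)=h(x,Jy)$, with $J$ antilinear. Then $J^2$ commutes with $\Delta$, so it is a scalar $\delta$. It also commutes with $J$, so $\delta\in F^\times$. For $x\ne0$ we have
$$h(x,Jx)=0,\qquad h(Jx,Jx)=-\psi(x,Jx)=-\delta\,h(x,x).$$
The plane spanned by $x$ and $Jx$ therefore has determinant $-\delta$ modulo norms. It is $J$-stable, and so is its orthogonal complement. By induction, $\det W=(-\delta)^p$ modulo norms. As $p$ is even, $\det W$ is a norm, a contradiction.
\end{proof}

\begin{thebibliography}{BW}\footnotesize
\bibitem[An]{An} G.~W. Anderson, Theta functions and holomorphic differential forms on compact quotients of bounded symmetric domains, \emph{Duke Math. J.} 50 (1983).
\bibitem[Ar]{Ar} J. Arthur, Unipotent automorphic representations: conjectures, \emph{Ast\'erisque} 171--172 (1989).
\bibitem[Be]{Be} P. Belkale, Geometric proofs of Horn and saturation conjectures, \emph{J. Algebraic Geom.} 15 (2006).
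\bibitem[B1]{B1} N. Bergeron, Tentative d'\'epuisement de la cohomologie d'une vari\'et\'e de Shimura par restriction \`a ses sous-vari\'et\'es, arXiv:math/0403407.
\bibitem[B2]{B2} N. Bergeron, Propri\'et\'es de Lefschetz automorphes pour les groupes unitaires et orthogonaux, \emph{M\'em. Soc. Math. France} 106 (2006); numbering of arXiv:math/0503062.
\bibitem[BC]{BC} N. Bergeron and L. Clozel, Sur le spectre et la topologie des vari\'et\'es hyperboliques de congruence : les cas complexe et quaternionien, arXiv:1406.3765.
\bibitem[BW]{BW} A. Borel and N. Wallach, \emph{Continuous cohomology, discrete subgroups, and representations of reductive groups}, Princeton, 1980.
\bibitem[CV]{CV} L. Clozel and T.~N. Venkataramana, Restriction of the holomorphic cohomology of a Shimura variety to a smaller Shimura variety, \emph{Duke Math. J.} 95 (1998).
\bibitem[F]{F} W. Fulton, \emph{Young tableaux}, Cambridge, 1997.
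\bibitem[KV]{KV} M. Kashiwara and M. Vergne, On the Segal--Shale--Weil representations and harmonic polynomials, \emph{Invent. Math.} 44 (1978).
\bibitem[Kl]{Kl} S. Kleiman, The transversality of a general translate, \emph{Compositio Math.} 28 (1974).
\bibitem[Ko]{Ko} B. Kostant, Lie algebra cohomology and generalized Schubert cells, \emph{Ann. of Math.} 77 (1963).
\bibitem[Ku]{Ku} S. Kumaresan, On the canonical $k$-types in the irreducible unitary $g$-modules with non-zero relative cohomology, \emph{Invent. Math.} 59 (1980).
\bibitem[L]{L} W. Landherr, \"Aquivalenz Hermitescher Formen \"uber einem beliebigen algebraischen Zahlk\"orper, \emph{Abh. Math. Sem. Hamburg} 11 (1936).
\bibitem[Ni]{Ni} M. Ni, Weighted cohomology, Hodge theory and intersection cohomology of Shimura varieties, arXiv:2603.24464.
\bibitem[O]{O} T. Oda, A note on the Albanese variety of an arithmetic quotient of the complex hyperball, \emph{J. Fac. Sci. Univ. Tokyo} 28 (1981).
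\bibitem[S]{S} I. Satake, Holomorphic imbeddings of symmetric domains into a Siegel space, \emph{Amer. J. Math.} 87 (1965).
\bibitem[V]{V} T.~N. Venkataramana, Cohomology of compact locally symmetric spaces, \emph{Compositio Math.} 125 (2001).
\bibitem[VZ]{VZ} D. Vogan and G. Zuckerman, Unitary representations with non-zero cohomology, \emph{Compositio Math.} 53 (1984).
\bibitem[Z]{Z} A. Zelevinsky, A generalization of the Littlewood--Richardson rule and the Robinson--Schensted--Knuth correspondence, \emph{J. Algebra} 69 (1981).
\end{thebibliography}

\end{document}
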